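\documentclass[a4paper, 11pt]{article}

\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage[english]{babel}
\usepackage{cite, hyperref}
\usepackage{amsfonts, amsmath, amssymb, amsthm}
\usepackage[shortlabels]{enumitem}
\usepackage[a4paper, top=2.5cm, bottom=2.5cm, left=3cm, right=3cm]{geometry}
\allowdisplaybreaks

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{Lemma}{Lemma}[section]
\newtheorem{Proposition}[Lemma]{Proposition}
\newtheorem{Theorem}[Lemma]{Theorem}
\theoremstyle{definition}
\newtheorem{Example}[Lemma]{Example}
\newtheorem{Remark}[Lemma]{Remark}

\def\B{{\rm B}}
\def\E{\mathbb{E}}
\def\R{{\rm R}}
\def\Re{\mathbb{R}}
\def\N{\mathbb{N}}
\def\P{\mathbb{P}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\one}{\mathbf{1}}
\DeclareMathOperator*{\esssup}{ess\,sup}

\begin{document}
\title{\textbf{A short proof of well-posedness for stochastic Volterra equations with random functional coefficients}}
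\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of Kalinin's theorem on Banach-valued stochastic Volterra equations with singular kernels, covering existence, uniqueness, the error of the Picard iteration and the H\"older regularity of the paths. Freezing the outer time variable at countably many points yields progressively measurable Volterra integrals, and a single exponential test function bounds all iterated kernels. The argument also gives the companion theorem for locally integrable moments. Three details of the original statements need to be made precise, as we show by examples.
\end{abstract}

\section{Introduction}

A Picard iteration for a stochastic Volterra equation meets two obstacles that are absent for stochastic differential equations. The stochastic integral is defined separately at each time, so it need not be a measurable process, and singular kernels rule out the classical Gronwall lemma. Kalinin~\cite{Kal26} overcomes both under very weak assumptions. The purpose of this note is to reach the same goal with one short argument for each obstacle.

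Throughout, $I\subset\Re_{+}$ is a non-degenerate interval containing $0$, and $(\Omega,\mathcal{F},\P)$ is a probability space with a filtration $\mathbb{F} = (\mathcal{F}_{t})_{t\in I}$ satisfying the usual conditions and a sequence $W$ of independent standard $\mathbb{F}$-Brownian motions. The state space $(E,|\cdot|)$ is a non-trivial separable Banach space that is $2$-smooth, possibly after an equivalent renorming, and $(\mathcal{L}_{2}(\ell^{2},E),|\cdot|_{2})$ is the separable Banach space of radonifying operators from $\ell^{2}$ to $E$. We study the \emph{stochastic Volterra equation}
\begin{equation}\label{eq:SVE}
X_{t} = \xi_{t} + \int_{0}^{t}\B_{t,s}(X_{s})\dd s + \int_{0}^{t}\Sigma_{t,s}(X_{s})\dd W_{s}\quad\text{a.s.}
\end{equation}
for $t\in I$. Here, $\xi$ is progressively measurable and the random coefficients are functionals of the whole random vector $X_{s}$. For instance, they may depend on its law.

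The main result of~\cite{Kal26}, Theorem~2.24 there, is our Theorem~\ref{th:1}, and its companion, Theorem~2.31, is our Theorem~\ref{th:2}. The proof differs from the original one as follows:
\begin{enumerate}[(1), topsep=3pt, itemsep=0pt]
\item We \emph{freeze the outer time variable} at a point where the integrand is nearly the same, regardless of whether that point is close in time. This treats both integrals in one step. It replaces Propositions~2.4, 2.7 and~2.9 in~\cite{Kal26}, which rest on a Dynkin argument, convergence in probability and three successive approximations.

\item We \emph{test the kernel against an exponential function}. The resulting inequality iterates by monotonicity. Neither the nested inductions in~\cite[Section~4.1]{Kal26} nor the resolvent inequalities in~\cite{Kal24} and~\cite[Section~3.3]{Kal26} are required.

\item We obtain the solution on all of $I$ as \emph{pointwise limit of the Picard sequence}, together with the error estimate. So the completeness of the solution spaces and the metrical decomposition in~\cite[Section~4.2]{Kal26} are not needed.
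\end{enumerate}
Beyond measure theory, we only use the stochastic integral with its Burkholder-Davis-Gundy inequality and the Kolmogorov-Chentsov theorem.

Three details of the statements in~\cite{Kal26} require care. The error estimate involves a Burkholder-Davis-Gundy constant $w_{p}$ whose value is left open. We prove it exactly as printed for every $w_{p}$ that is at least twice the optimal constant, and with an explicit factor for all other choices. Next, the regularity condition has to reach the right end point of $I$ if this point belongs to $I$. Finally, for $p=2$ the companion theorem needs a property of the kernels that is stated in~\cite{Kal26} as a consequence of the hypotheses but has to be assumed. Section~\ref{se:3} shows that the statements fail without these qualifications.

Among earlier works, the closest besides~\cite{Kal26} is that of Zhang~\cite[Theorem~3.1]{Zha10}, who solves equations with singular kernels and pointwise coefficients in $2$-smooth spaces by means of Gripenberg's resolvent estimates~\cite{Gri80}. Exponential weights go back to Bielecki~\cite{Bie56}. For stochastic Volterra equations with more special kernels they have been used by Abi Jaber, Larsson and Pulido~\cite{AbiLarPul19}, Hamaguchi~\cite{Ham21} and Gnabeyeu and Pag\`es~\cite{GnaPag26}. Summing the Lipschitz constants of the iterates is the idea of Weissinger~\cite{Wei52}; see~\cite{WeiHuLvYua26} for a recent application to fractional equations with additive noise.

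Approximation along a measurably chosen index is the classical route to measurable modifications, as in Cohn~\cite{Coh72} and Ondrej\'at and Seidler~\cite{OndSei13, OndSei26}, and to stochastic integrals with a parameter, as in Stricker and Yor~\cite{StrYor78}. Thus, the devices themselves are known. Our contribution is to show that they suffice in the generality of~\cite{Kal26}, and no result of the works just mentioned is used.

Section~\ref{se:2} introduces the setting and states three auxiliary results and the two theorems. Section~\ref{se:3} contains the examples, on which nothing else depends. All proofs are given in Section~\ref{se:4}.

\section{Preliminaries and main results}\label{se:2}

We fix $p\geq 2$, write $\|Y\|_{p}$ for the $L^{p}(\P)$-norm of a random vector $Y$ in $E$ or $\mathcal{L}_{2}(\ell^{2},E)$ and agree that $0\cdot\infty = 0$. A process is called \emph{progressive} if it is measurable for the progressive $\sigma$-field $\mathcal{A}$ on $I\times\Omega$. The \emph{pointwise limit} of a sequence of $E$-valued progressive processes is set to $0$ wherever the sequence diverges. It is progressive, since $E$ is separable and complete.

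\subsection{Progressively measurable Volterra integrals}

If $\sigma$ is an $\mathcal{L}_{2}(\ell^{2},E)$-valued progressive process with a.s.~locally square-integrable paths, then $\int_{0}^{\cdot}\sigma_{s}\dd W_{s}$ is a continuous adapted process. The integral is linear in $\sigma$, commutes with stopping and satisfies
\begin{equation}\label{eq:BDG}
\E\bigg[\sup_{t\in [0,T]}\bigg|\int_{0}^{t}\sigma_{s}\dd W_{s}\bigg|^{p}\bigg]^{\frac{1}{p}} \leq w_{p}\E\bigg[\bigg(\int_{0}^{T}|\sigma_{s}|_{2}^{2}\dd s\bigg)^{\frac{p}{2}}\bigg]^{\frac{1}{p}}
\end{equation}
for all $T\in I$, with a constant $w_{p} > 0$ depending only on $p$ and $E$; see~\cite{Ond04}. By Minkowski's integral inequality, there is $c_{p}\in\,]0,w_{p}]$ such that
\begin{equation}\label{eq:basic}
\bigg\|\int_{0}^{t}b_{s}\dd s + \int_{0}^{t}\sigma_{s}\dd W_{s}\bigg\|_{p} \leq \int_{0}^{t}\|b_{s}\|_{p}\dd s + c_{p}\bigg(\int_{0}^{t}\|\sigma_{s}\|_{p}^{2}\dd s\bigg)^{\frac{1}{2}}
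\end{equation}
for all $t\in I$ and all progressive $b$ and $\sigma$ for which the right-hand side is finite. For example, the optimal constant in~\eqref{eq:BDG} can serve as $c_{p}$. We fix both constants and set
\begin{equation}\label{eq:rho}
\rho := \frac{1}{2}\bigg(\sqrt{2} + \frac{c_{p}}{w_{p}}\bigg),\quad\text{so that $\rho < 1$ if $w_{p}\geq 2c_{p}$.}
\end{equation}

\begin{Proposition}\label{pr:freezing}
Let $b$ and $\sigma$ be $\mathcal{B}(I)\otimes\mathcal{A}$-measurable maps on $I\times I\times\Omega$ with values in $E$ and $\mathcal{L}_{2}(\ell^{2},E)$, and let $J$ be the Borel set of all $t\in I$ with $\E[\int_{0}^{t}|b_{t,s}| + |\sigma_{t,s}|_{2}^{2}\dd s] < \infty$. Then some progressive process $Z$ satisfies
\begin{equation}\label{eq:freezing}
Z_{t} = \int_{0}^{t}b_{t,s}\dd s + \int_{0}^{t}\sigma_{t,s}\dd W_{s}\quad\text{a.s.}\quad\text{for every $t\in J$.}
\end{equation}
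\end{Proposition}

\subsection{Kernels and their iterates}

A \emph{kernel} is a Borel function $k:\{(t,s)\in I\times I\,|\,s\leq t\}\rightarrow [0,\infty]$. Its iterates are $\R_{k,1} := k$ and $\R_{k,n+1}(t,s) := \int_{s}^{t}k(t,r)\R_{k,n}(r,s)\dd r$. For $j\in\{1,2\}$ the classes of kernels in~\cite[Definition~2.1]{Kal26} are given by the following requirements, imposed for all $T\in I$:
\begin{align*}
k\in\mathcal{K}_{\infty}^{j}:&\quad \esssup_{t\in [0,T]}\int_{0}^{t}k(t,s)^{j}\dd s < \infty,\\
k\in\mathcal{K}^{j}:&\quad k\in\mathcal{K}_{\infty}^{j}\quad\text{and}\quad\lim_{\delta\downarrow 0}\esssup_{\substack{r,t\in [0,T]:\\ r\leq t\leq r + \delta}}\int_{r}^{t}k(t,s)^{j}\dd s = 0,\\
k\in\hat{\mathcal{K}}^{j}:&\quad \esssup_{s\in [0,T]}\int_{s}^{T}k(t,s)^{j}\dd t < \infty\quad\text{and}\quad\lim_{\delta\downarrow 0}\esssup_{\substack{r,t\in [0,T]:\\ r\leq t\leq r + \delta}}\int_{r}^{t}k(s,r)^{j}\dd s = 0.
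\end{align*}
A kernel $k$ acts on Borel functions $u:I\rightarrow [0,\infty]$ by
\begin{equation*}
K_{k}u(t) := \bigg(\int_{0}^{t}k(t,s)^{2}u(s)^{2}\dd s\bigg)^{\frac{1}{2}}.
\end{equation*}
The operator $K_{k}$ is positively homogeneous, and $u\leq v$ a.e.~on $[0,T]$ implies $K_{k}u\leq K_{k}v$ on $[0,T]$. By Tonelli's theorem, its powers are
\begin{equation}\label{eq:powers}
K_{k}^{n}u(t) = \bigg(\int_{0}^{t}\R_{k^{2},n}(t,s)u(s)^{2}\dd s\bigg)^{\frac{1}{2}}.
\end{equation}

\begin{Lemma}\label{le:decay}
For any $k\in\mathcal{K}^{2}$, $T\in I$ and $\varepsilon > 0$ there is $C > 0$ such that $K_{k}^{n}1\leq C\varepsilon^{n}$ a.e.~on $[0,T]$ for all $n\in\N$.
\end{Lemma}

Following~\cite{Kal26}, we merge a pair $(a_{1},a_{2})$ of kernels into the \emph{combined kernel}
\begin{equation}\label{eq:combined}
a := 2\max\{\sqrt{m},w_{p}a_{2}\},\quad m(t,s) := \min\bigg\{a_{1}(t,s)\int_{0}^{t}a_{1}(t,r)\dd r,\int_{0}^{t}a_{1}(t,r)^{2}\dd r\bigg\}.
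\end{equation}
If $a_{1}\in\mathcal{K}_{\infty}^{1}$, then for each $T\in I$ there is $c > 0$ with $a(t,\cdot)^{2}\leq c(a_{1} + a_{2}^{2})(t,\cdot)$ for a.e.~$t\in [0,T]$. In this case,
\begin{equation}\label{eq:classes}
(a_{1},a_{2})\in\mathcal{K}^{1}\times\mathcal{K}^{2}\ \Rightarrow\ a\in\mathcal{K}^{2}\quad\text{and}\quad (a_{1},a_{2})\in\hat{\mathcal{K}}^{1}\times\hat{\mathcal{K}}^{2}\ \Rightarrow\ a\in\hat{\mathcal{K}}^{2}.
\end{equation}

\begin{Lemma}\label{le:combined}
For all kernels $a_{1},a_{2}$, Borel functions $u:I\rightarrow [0,\infty]$ and $t\in I$ we have
\begin{equation*}
\int_{0}^{t}a_{1}(t,s)u(s)\dd s + c_{p}\bigg(\int_{0}^{t}a_{2}(t,s)^{2}u(s)^{2}\dd s\bigg)^{\frac{1}{2}} \leq \rho K_{a}u(t).
\end{equation*}
\end{Lemma}

\subsection{Coefficients, solutions and Picard sequences}

Two processes $X$ and $\tilde{X}$ are \emph{weak modifications} of each other if $X_{t} = \tilde{X}_{t}$ a.s.~for a.e.~$t\in I$. Let $\mathcal{D}$ be a set of $E$-valued random vectors that is stable under changes on null events and contains every $Y$ with $\|Y\|_{p} < \infty$. The coefficients
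\begin{equation*}
\B:I\times I\times\Omega\times\mathcal{D}\rightarrow E\quad\text{and}\quad\Sigma:I\times I\times\Omega\times\mathcal{D}\rightarrow\mathcal{L}_{2}(\ell^{2},E),
\end{equation*}
also denoted by $F^{(1)}$ and $F^{(2)}$, are assumed to be \emph{admissible}. This means that for $j\in\{1,2\}$ and each progressive $X$ with $X_{s}\in\mathcal{D}$ for all $s\in I$,
\begin{enumerate}[(i), topsep=3pt, itemsep=0pt]
\item the map $(t,s,\omega)\mapsto F^{(j)}_{t,s}(X_{s})(\omega)$ is $\mathcal{B}(I)\otimes\mathcal{A}$-measurable, and
\item if $t\in I$ and $\tilde{X}$ is a progressive weak modification of $X$, then $F^{(j)}_{t,s}(X_{s}) = F^{(j)}_{t,s}(\tilde{X}_{s})$ a.s.~for a.e.~$s\in I$.
\end{enumerate}

A \emph{solution} is a progressive process $X$ such that, for a.e.~$t\in I$, we have $X_{t}\in\mathcal{D}$,
\begin{equation}\label{eq:finite}
\int_{0}^{t}|\B_{t,s}(X_{s})| + |\Sigma_{t,s}(X_{s})|_{2}^{2}\dd s < \infty\quad\text{a.s.}
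\end{equation}
and~\eqref{eq:SVE}. It is \emph{regular} if this is true for every $t\in I$. A \emph{Picard sequence} consists of progressive processes $X^{(0)},X^{(1)},\dots$ such that, for each $n\in\N_{0}$ and a.e.~$t\in I$, we have $X_{t}^{(n)}\in\mathcal{D}$, condition~\eqref{eq:finite} holds for $X^{(n)}$ and
\begin{equation}\label{eq:Picard}
X_{t}^{(n+1)} = \xi_{t} + \int_{0}^{t}\B_{t,s}\big(X_{s}^{(n)}\big)\dd s + \int_{0}^{t}\Sigma_{t,s}\big(X_{s}^{(n)}\big)\dd W_{s}\quad\text{a.s.}
\end{equation}
For such a sequence we put $\Delta(t) := \|X_{t}^{(1)} - X_{t}^{(0)}\|_{p}$. In~\cite{Kal26} the set of times at which the recursion holds is also asked to be Borel, which can always be arranged by Remark~\ref{re:Borel}.

For $q\in\{p,\infty\}$ let $\mathcal{L}_{loc}^{q,p}$ be the space of all $E$-valued progressive processes $X$ for which $t\mapsto\|X_{t}\|_{p}$ lies in $L^{q}([0,T])$ for each $T\in I$. Before inserting such a process into the coefficients, we replace $X_{s}$ by $0$ on the Borel null set of all $s$ with $\|X_{s}\|_{p} = \infty$. This affects none of the integrals and makes (i) and (ii) applicable.

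\subsection{The case of locally essentially bounded moments}

The \emph{growth and Lipschitz estimates} in question are
\begin{align}
\big\|F^{(j)}_{t,s}(Y)\big\|_{p} &\leq k_{j}(t,s) + l_{j}(t,s)\|Y\|_{p},\label{eq:growth}\\
\big\|F^{(j)}_{t,s}(Y) - F^{(j)}_{t,s}(\tilde{Y})\big\|_{p} &\leq \lambda_{j}(t,s)\|Y - \tilde{Y}\|_{p}\label{eq:Lipschitz}
\end{align}
for all $j\in\{1,2\}$, $s < t$ in $I$ and $Y,\tilde{Y}\in\mathcal{D}$. We denote the combined kernels of $(l_{1},l_{2})$ and $(\lambda_{1},\lambda_{2})$ by $l$ and $\lambda$ and let $k_{0}(t) := \int_{0}^{t}k_{1}(t,s)\dd s + w_{p}(\int_{0}^{t}k_{2}(t,s)^{2}\dd s)^{1/2}$. Consider the following conditions:
\begin{enumerate}[label=(C.\arabic*), ref=C.\arabic*, leftmargin=*]
\item\label{co:1} \eqref{eq:growth} holds with $k_{j}\in\mathcal{K}_{\infty}^{j}$ and $l_{j}\in\mathcal{K}^{j}$.

\item\label{co:2} \eqref{eq:Lipschitz} holds with $\lambda_{j}\in\mathcal{K}^{j}$.

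\item\label{co:3} Besides~\eqref{co:1}, some Borel functions $f_{1},f_{2}:I^{3}\rightarrow [0,\infty]$ satisfy
\begin{equation*}
\big\|F^{(j)}_{t,r}(Y) - F^{(j)}_{s,r}(Y)\big\|_{p} \leq f_{j}(t,s,r)(1 + \|Y\|_{p})
\end{equation*}
for $j\in\{1,2\}$, $r < s < t$ in $I$ and $Y\in\mathcal{D}$. Moreover, $I = \bigcup_{i\in\N}[0,t_{i}]$ with $t_{i} > 0$, and for each $i\in\N$ there are $\beta_{i}\in\,]\frac{1}{p},1]$ and $\hat{c}_{i}\geq 0$ such that, whenever $0\leq s\leq t\leq t_{i}$,
\begin{equation*}
\|\xi_{t} - \xi_{s}\|_{p} + \sum_{j=1}^{2}\bigg[\bigg(\int_{s}^{t}(k_{j}\vee l_{j})(t,r)^{j}\dd r\bigg)^{\frac{1}{j}} + \bigg(\int_{0}^{s}f_{j}(t,s,r)^{j}\dd r\bigg)^{\frac{1}{j}}\bigg] \leq \hat{c}_{i}(t-s)^{\beta_{i}}.
\end{equation*}
\end{enumerate}

\begin{Theorem}\label{th:1}
Assume~\eqref{co:1}, \eqref{co:2} and $\xi,X^{(0)}\in\mathcal{L}_{loc}^{\infty,p}$.
\begin{enumerate}[(i)]
\item Equation~\eqref{eq:SVE} has a solution $X^{\xi}$ in $\mathcal{L}_{loc}^{\infty,p}$, and any solution in this space is a weak modification of $X^{\xi}$.

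\item Picard sequences starting at $X^{(0)}$ exist. Each of them lies in $\mathcal{L}_{loc}^{\infty,p}$ and satisfies
\begin{equation}\label{eq:error}
\big\|X_{t}^{(n)} - X_{t}^{\xi}\big\|_{p} \leq \sum_{i=n}^{\infty}\rho^{i}\bigg(\int_{0}^{t}\R_{\lambda^{2},i}(t,s)\Delta(s)^{2}\dd s\bigg)^{\frac{1}{2}}
\end{equation}
for all $n\in\N$ and a.e.~$t\in I$. For every $T\in I$ and $\theta > 0$,
\begin{equation}\label{eq:tail}
\lim_{n\uparrow\infty}\sum_{i=n}^{\infty}\theta^{i}\esssup_{t\in [0,T]}\bigg(\int_{0}^{t}\R_{\lambda^{2},i}(t,s)\dd s\bigg)^{\frac{1}{2}} = 0,
\end{equation}
and in particular $\lim_{n\uparrow\infty}\esssup_{t\in [0,T]}\|X_{t}^{(n)} - X_{t}^{\xi}\|_{p} = 0$.

\item Under~\eqref{co:3}, there are adapted weak modifications $\hat{X}^{\xi}$ of $X^{\xi}$ and $\hat{X}^{(n)}$ of $X^{(n)}$, $n\in\N$, whose paths are $\beta$-H\"older continuous on $[0,t_{i}]$ for all $i\in\N$ and $\beta\in\,]0,\beta_{i} - \frac{1}{p}[$. The process $\hat{X}^{\xi}$ is a regular solution and
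\begin{equation*}
\sup_{t\in [0,T]}\big\|\hat{X}_{t}^{\xi}\big\|_{p} + \sup_{n\in\N}\sup_{t\in [0,T]}\big\|\hat{X}_{t}^{(n)}\big\|_{p} < \infty\quad\text{for all $T\in I$.}
\end{equation*}
\end{enumerate}
\end{Theorem}

\begin{Remark}\label{re:constant}
Theorem~2.24 in~\cite{Kal26} states~\eqref{eq:tail} for $\theta = 1$ and~\eqref{eq:error} without the factors $\rho^{i}$. All that is asked of $w_{p}$ there is~\eqref{eq:BDG}, which remains true if $w_{p}$ is enlarged. So one may take $w_{p}\geq 2c_{p}$, and then the factors can be dropped by~\eqref{eq:rho}. For arbitrary $w_{p}$ they cannot, as Example~\ref{ex:constant} shows. The covering $I = \bigcup_{i}[0,t_{i}]$ in~\eqref{co:3} is discussed in Example~\ref{ex:endpoint}.
\end{Remark}

\subsection{The case of locally integrable moments}

Here the conditions read as follows:
\begin{enumerate}[label=(C.\arabic*), ref=C.\arabic*, leftmargin=*, start=4]
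\item\label{co:4} \eqref{eq:growth} holds with $k_{0}^{p}$ locally integrable and $l_{j}\in\hat{\mathcal{K}}^{j}$, and also $l_{j}\in\mathcal{K}^{j}$ if $p > 2$.

\item\label{co:5} \eqref{eq:Lipschitz} holds with $\lambda_{j}\in\hat{\mathcal{K}}^{j}$, and also $\lambda_{j}\in\mathcal{K}^{j}$ if $p > 2$.
\end{enumerate}
By~\eqref{eq:classes}, they imply $l,\lambda\in\hat{\mathcal{K}}^{2}$ if $p > 2$ or, more generally, if $l_{1},\lambda_{1}\in\mathcal{K}_{\infty}^{1}$. For a kernel $k$ and $n\in\N$ we define
\begin{equation*}
k_{n,p}(t,s) := \int_{s}^{t}\bigg(\int_{0}^{r}\R_{k^{2},n}(r,v)\dd v\bigg)^{\frac{p}{2} - 1}\R_{k^{2},n}(r,s)\dd r,
\end{equation*}
where the first factor of the integrand is omitted if $p = 2$.

\begin{Theorem}\label{th:2}
Assume~\eqref{co:4}, \eqref{co:5} and $\xi,X^{(0)}\in\mathcal{L}_{loc}^{p,p}$, and in the case $p = 2$ let $l,\lambda\in\hat{\mathcal{K}}^{2}$. Then~\eqref{eq:SVE} has a solution $X^{\xi}$ in $\mathcal{L}_{loc}^{p,p}$, unique in this space up to weak modifications. Picard sequences starting at $X^{(0)}$ exist, lie in $\mathcal{L}_{loc}^{p,p}$ and satisfy
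\begin{equation}\label{eq:error 2}
\bigg(\int_{0}^{t}\big\|X_{s}^{(n)} - X_{s}^{\xi}\big\|_{p}^{p}\dd s\bigg)^{\frac{1}{p}} \leq \sum_{i=n}^{\infty}\rho^{i}\bigg(\int_{0}^{t}\lambda_{i,p}(t,s)\Delta(s)^{p}\dd s\bigg)^{\frac{1}{p}}
\end{equation}
for all $n\in\N$ and $t\in I$. Further, $\sum_{i=1}^{\infty}\theta^{i}\esssup_{s\in [0,t]}\lambda_{i,p}(t,s)^{1/p} < \infty$ for every $\theta > 0$, so that both sides of~\eqref{eq:error 2} tend to zero as $n\uparrow\infty$.
\end{Theorem}

Again, the factors $\rho^{i}$ can be dropped if $w_{p}\geq 2c_{p}$.

\section{Supplementary examples}\label{se:3}

In all three examples $p = 2$ and $\mathcal{D}$ consists of the square-integrable random vectors.

\begin{Example}[The constant in the error estimate]\label{ex:constant}
Let $E = \Re^{d+1}$ carry the $\ell^{1}$-norm and have the standard basis $e_{0},\dots,e_{d}$. Then~\eqref{eq:BDG} holds with $w_{2} := \sqrt{d+1} + 3$. To see this, let $M := \int_{0}^{\cdot}\sigma_{s}\dd W_{s}$ with $A^{2} := \E[\int_{0}^{T}|\sigma_{s}|_{2}^{2}\dd s] < \infty$. Comparison with the Euclidean norm and It\^o's isometry give $\|M_{T}\|_{2}\leq\sqrt{d+1}\,A$. By Tanaka's formula, $|M| - N$ is increasing for the martingale $N := \sum_{j}\int_{0}^{\cdot}\mathrm{sgn}(M^{j})\dd M^{j}$, and $\|N_{T}\|_{2}\leq A$ because sign vectors have dual norm at most one. Hence, $|M_{t}|\leq |M_{T}| + |N_{T}| + |N_{t}|$ for $t\leq T$, and Doob's inequality yields the claim.

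On $I = [0,66]$ let the triple of functions $(a,m,u)$ equal $(16,320,4)$ on $[0,1[$, $(1,80,1)$ on $[1,65[$ and $(0,0,0)$ elsewhere. Then
\begin{equation*}
m = \min\bigg\{a\int_{I}a\dd s,\int_{I}a^{2}\dd s\bigg\},\quad \int_{I}au\dd s = 128\quad\text{and}\quad\int_{I}mu^{2}\dd s = 10240.
\end{equation*}
Divide $I$ into $d$ intervals over which $mu^{2}$ has the same integral, and let $v := e_{j}$ on the $j$th of them, $j = 1,\dots,d$. Let $\B$ and $\Sigma$ vanish for $t\leq 65$, and for $t > 65$ set
\begin{equation*}
\B_{t,s}(Y) := a(s)|Y|e_{0}\quad\text{and}\quad\Sigma_{t,s}(Y)x := w_{2}^{-1}\sqrt{m(s)}\,|Y|x_{1}v(s),\quad x\in\ell^{2}.
\end{equation*}
Then~\eqref{co:1} and~\eqref{co:2} hold with $k_{j} = 0$, $l_{j} = \lambda_{j}$ and $(\lambda_{1},w_{2}\lambda_{2})(t,s) = \one_{\{t > 65\}}(a,\sqrt{m})(s)$. So $\lambda(t,s) = 2\sqrt{m(s)}\one_{\{t > 65\}}$ and $\R_{\lambda^{2},i} = 0$ for $i\geq 2$.

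For $\xi = 0$ and $X^{(0)} = ue_{0}$ we have $X^{\xi} = 0$ and $\Delta = u$ a.e.~on $[0,65]$. Without the factors $\rho^{i}$, the right-hand side of~\eqref{eq:error} for $n = 1$ and $t > 65$ is $2\sqrt{10240} < 203$. But for a.e.~such $t$ the coordinates $1,\dots,d$ of $X_{t}^{(1)}$ are centred Gaussian with variance $10240/(dw_{2}^{2})$, whence
\begin{equation*}
\big\|X_{t}^{(1)} - X_{t}^{\xi}\big\|_{2} \geq \E\big[|X_{t}^{(1)}|\big] = 128 + \sqrt{\frac{20480}{\pi}}\,\frac{\sqrt{d}}{\sqrt{d+1} + 3} > 208
\end{equation*}
for large $d$. The reason is that the pointwise minimum in~\eqref{eq:combined} costs a factor of up to $\sqrt{2}$ in the Cauchy-Schwarz inequality, which is missing in the proof of~\cite[Proposition~3.15]{Kal26}.
\end{Example}

\begin{Example}[The right end point]\label{ex:endpoint}
In~\cite{Kal26} the sequence $(t_{i})_{i\in\N}$ in~\eqref{co:3} increases strictly to $\sup I$. If $\sup I\notin I$, then the intervals $[0,t_{i}]$ cover $I$, as we require. Otherwise, Theorem~\ref{th:1}(iii) applies on $I\setminus\{\sup I\}$, and regularity at the end point can fail. Indeed, let $I = [0,1]$, $E = \Re$, $\B = 0$, $\Sigma = 0$ and $\xi_{t} = \sin(1/(1-t))$ for $t < 1$. Then $\xi$ is Lipschitz continuous on each $[0,t_{i}]$ with $t_{i} < 1$, but the solution $\xi$ has no continuous weak modification on $I$.
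\end{Example}

\begin{Example}[The case $p = 2$ in Theorem~\ref{th:2}]
Let $I = [0,2]$, $E = \Re$, $\xi = 1$, $\Sigma = 0$ and $\B_{t,s}(Y) = \lambda_{1}(t,s)Y$, where $\lambda_{1}(t,s) := (t-1)^{-1/2}$ if $s < 1 < t$ and $\lambda_{1}(t,s) := 0$ otherwise. As $\lambda_{1}\in\hat{\mathcal{K}}^{1}$, conditions~\eqref{co:4} and~\eqref{co:5} hold. However, any solution equals $1$ for a.e.~$t < 1$ and therefore $1 + (t-1)^{-1/2}$ for a.e.~$t > 1$. So no solution lies in $\mathcal{L}_{loc}^{2,2}$, and the assumption $l,\lambda\in\hat{\mathcal{K}}^{2}$ cannot be omitted.
\end{Example}

\section{Proofs of the auxiliary and main results}\label{se:4}

\subsection{Proofs for Volterra integrals and kernels}

\begin{proof}[Proof of Proposition~\ref{pr:freezing}]
We may assume that $J\neq\emptyset$ and that $b_{t,s}$ and $\sigma_{t,s}$ vanish for $s > t$. Equip $J$ with the pseudometric
\begin{equation*}
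d(t,u) := \E\bigg[\int_{I}|b_{t,s} - b_{u,s}|\dd s\bigg] + w_{2}\E\bigg[\int_{I}|\sigma_{t,s} - \sigma_{u,s}|_{2}^{2}\dd s\bigg]^{\frac{1}{2}}.
\end{equation*}
The target spaces of $b$ and $\sigma$ are separable, and each set in a product $\sigma$-field lies in the $\sigma$-field generated by countably many rectangles. So $b$ and $\sigma$ are $\mathcal{B}(I)\otimes\mathcal{A}_{0}$-measurable for a countably generated $\sigma$-field $\mathcal{A}_{0}\subset\mathcal{A}$, on which we may take $\mathrm{d}s\otimes\P$ to be $\sigma$-finite. The corresponding Bochner spaces $L^{1}$ and $L^{2}$ over $\mathcal{A}_{0}$ are separable, and hence so is $(J,d)$.

Let $(u_{j})_{j\in\N}$ be dense in $(J,d)$. The processes with frozen outer variable,
\begin{equation*}
M_{t}^{j} := \int_{0}^{t}b_{u_{j},s}\dd s + \int_{0}^{t}\sigma_{u_{j},s}\dd W_{s},
\end{equation*}
can be chosen continuous and adapted, hence progressive. By Tonelli's theorem, the index $j_{n}(t) := \min\{j\in\N\,|\,d(t,u_{j}) < 2^{-n}\}$ is a Borel function of $t\in J$. Therefore, $Z_{t}^{n} := M_{t}^{j_{n}(t)}$ for $t\in J$ and $Z_{t}^{n} := 0$ for $t\notin J$ defines a progressive process.

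For $t\in J$ let $V_{t}$ be the right-hand side of~\eqref{eq:freezing}. Then~\eqref{eq:BDG} with exponent $2$ gives $\E[|Z_{t}^{n} - V_{t}|]\leq d(t,u_{j_{n}(t)}) < 2^{-n}$. These bounds are summable, so $Z_{t}^{n}\rightarrow V_{t}$ a.s., and the pointwise limit $Z$ of $(Z^{n})_{n\in\N}$ is as required.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{le:decay}]
Choose $\delta > 0$ such that $\int_{r}^{t}k(t,s)^{2}\dd s\leq\varepsilon^{2}/2$ for a.e.~$(r,t)\in [0,T]^{2}$ with $r\leq t\leq r + \delta$. By Fubini's theorem and monotone convergence, this bound holds with $r = (t-\delta)^{+}$ for a.e.~$t\in [0,T]$. For $h(t) := e^{\gamma t}$ with $\gamma > 0$ large enough, splitting the integral at $(t-\delta)^{+}$ gives
\begin{equation*}
\frac{K_{k}h(t)^{2}}{h(t)^{2}} = \int_{0}^{t}k(t,s)^{2}e^{-2\gamma(t-s)}\dd s \leq \frac{\varepsilon^{2}}{2} + e^{-2\gamma\delta}\esssup_{r\in [0,T]}\int_{0}^{r}k(r,s)^{2}\dd s \leq \varepsilon^{2}
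\end{equation*}
for a.e.~$t\in [0,T]$. Thus, $K_{k}^{n}1\leq K_{k}^{n}h\leq\varepsilon^{n}h\leq e^{\gamma T}\varepsilon^{n}$ a.e.~on $[0,T]$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{le:combined}]
Fix $t$, write $g := a_{1}(t,\cdot)$ and $m$ for $m(t,\cdot)$, and integrate over $[0,t]$. As $\sqrt{m}\leq a/2$ and $a_{2}\leq a/(2w_{p})$, it suffices to show that $(\int gu)^{2}\leq 2\int mu^{2}$. This is clear if $\int g = 0$. It is also clear if $\int g = \infty$, because then $m = \infty$ on $\{g > 0\}$. Otherwise, it follows from the Cauchy-Schwarz inequality and
\begin{equation*}
\int_{\{0 < g < \infty\}}\frac{g^{2}}{m} \leq \int_{\{0 < g < \infty\}}\bigg(\frac{g}{\int g} + \frac{g^{2}}{\int g^{2}}\bigg) \leq 2.\qedhere
\end{equation*}
\end{proof}

\subsection{Construction of the solutions}

\begin{proof}[Proof of Theorem~\ref{th:1}]
Let $q := \infty$ and write $N_{T}$ for the norm of $L^{q}([0,T])$, where $T\in I$ is positive. By Lemma~\ref{le:decay} and~\eqref{eq:classes}, the limit~\eqref{eq:tail} holds, and for all $T$ and $\varepsilon > 0$ there is $C > 0$ such that
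\begin{equation}\label{eq:key}
N_{T}(K_{k}^{n}u) \leq C\varepsilon^{n}N_{T}(u)\quad\text{for $k\in\{l,\lambda\}$, $n\in\N$ and all Borel $u\geq 0$.}
\end{equation}

\emph{The Picard map.} Let $X\in\mathcal{L}_{loc}^{q,p}$. By~\eqref{eq:growth} and Lemma~\ref{le:combined},
\begin{equation}\label{eq:growth bound}
\int_{0}^{t}\|\B_{t,s}(X_{s})\|_{p}\dd s + c_{p}\bigg(\int_{0}^{t}\|\Sigma_{t,s}(X_{s})\|_{p}^{2}\dd s\bigg)^{\frac{1}{2}} \leq k_{0}(t) + \rho K_{l}\big(\|X_{\cdot}\|_{p}\big)(t).
\end{equation}
The right-hand side is locally in $L^{q}$ by~\eqref{eq:key}, and so it is finite a.e. Proposition~\ref{pr:freezing} provides a progressive process $\Phi(X)$ that agrees a.s.~with the right-hand side of~\eqref{eq:SVE} at every $t$ at which the left-hand side of~\eqref{eq:growth bound} is finite. By~\eqref{eq:basic}, we have $\Phi(X)\in\mathcal{L}_{loc}^{q,p}$.

Consequently, $X$ is a solution if and only if it is a weak modification of $\Phi(X)$, and the Picard sequences are the iterates of $\Phi$, up to weak modifications. For $X,\tilde{X}\in\mathcal{L}_{loc}^{q,p}$ we infer from~\eqref{eq:basic}, \eqref{eq:Lipschitz} and Lemma~\ref{le:combined} that
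\begin{equation}\label{eq:contraction}
\|\Phi_{t}(X) - \Phi_{t}(\tilde{X})\|_{p} \leq \rho K_{\lambda}\big(\|X_{\cdot} - \tilde{X}_{\cdot}\|_{p}\big)(t)\quad\text{for a.e.~$t\in I$.}
\end{equation}
From now on we use~\eqref{eq:key} with $\varepsilon = 1/(2\rho)$.

\emph{Uniqueness.} If $X$ and $\tilde{X}$ are solutions, then $u := \|X_{\cdot} - \tilde{X}_{\cdot}\|_{p}$ satisfies $u\leq\rho^{n}K_{\lambda}^{n}u$ a.e.~by~\eqref{eq:contraction}. So $N_{T}(u)\leq C2^{-n}N_{T}(u) < \infty$ for all $n\in\N$, which forces $u = 0$ a.e.

\emph{Existence and error estimate.} By~\eqref{eq:contraction}, we have $\|X_{t}^{(i+1)} - X_{t}^{(i)}\|_{p}\leq\rho^{i}K_{\lambda}^{i}\Delta(t)$ for all $i\in\N$ and a.e.~$t$. Moreover,
\begin{equation*}
r_{n} := \sum_{i=n}^{\infty}\rho^{i}K_{\lambda}^{i}\Delta\quad\text{satisfies}\quad N_{T}(r_{n})\leq C2^{1-n}N_{T}(\Delta).
\end{equation*}
In particular, $r_{1} < \infty$ a.e. So for a.e.~$t$ the series $\sum_{i}(X_{t}^{(i+1)} - X_{t}^{(i)})$ converges absolutely, in $L^{p}$ and a.s. The pointwise limit $X^{\xi}$ of $(X^{(n)})_{n\in\N}$ therefore satisfies $\|X_{t}^{(n)} - X_{t}^{\xi}\|_{p}\leq r_{n}(t)$ for all $n$ and a.e.~$t$. By~\eqref{eq:powers}, this is~\eqref{eq:error}, and it shows that $X^{\xi}\in\mathcal{L}_{loc}^{q,p}$. Inserting $X^{(n+1)}$ and using~\eqref{eq:contraction} once more, we get
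\begin{equation*}
N_{T}\big(\|\Phi_{\cdot}(X^{\xi}) - X_{\cdot}^{\xi}\|_{p}\big) \leq \rho N_{T}(K_{\lambda}r_{n}) + N_{T}(r_{n+1})\rightarrow 0\quad\text{as $n\uparrow\infty$.}
\end{equation*}
Hence, $X^{\xi}$ is a solution, and (i) and (ii) are proven.

\emph{Regularity.} Assume~\eqref{co:3}, let $X\in\mathcal{L}_{loc}^{\infty,p}$ and set $m_{i} := 1 + N_{t_{i}}(\|X_{\cdot}\|_{p})$. By~\eqref{eq:growth} and~\eqref{co:3} with $s = 0$, the left-hand side of~\eqref{eq:growth bound} is finite for every $t\in I$. So $\Phi_{t}(X)$ agrees a.s.~with the right-hand side of~\eqref{eq:SVE} for every $t$. For $0\leq s\leq t\leq t_{i}$ it follows that, a.s.,
\begin{align*}
\Phi_{t}(X) - \Phi_{s}(X) &= \xi_{t} - \xi_{s} + \int_{s}^{t}\B_{t,r}(X_{r})\dd r + \int_{s}^{t}\Sigma_{t,r}(X_{r})\dd W_{r}\\
&\quad + \int_{0}^{s}(\B_{t,r} - \B_{s,r})(X_{r})\dd r + \int_{0}^{s}(\Sigma_{t,r} - \Sigma_{s,r})(X_{r})\dd W_{r}.
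\end{align*}
Applying~\eqref{eq:basic} to each pair of integrals and then~\eqref{co:3}, we obtain
\begin{equation*}
\|\Phi_{t}(X) - \Phi_{s}(X)\|_{p} \leq (1\vee c_{p})m_{i}\hat{c}_{i}(t-s)^{\beta_{i}}.
\end{equation*}
By the Kolmogorov-Chentsov theorem~\cite[Theorem~3.23]{Kall02}, a Banach-valued process on $[0,t_{i}]$ with such a bound has a modification whose paths are $\beta$-H\"older continuous for all $\beta\in\,]0,\beta_{i} - \frac{1}{p}[$. Being continuous, these modifications agree on their common intervals outside a single null event, on which we set them to $0$. This gives a modification $\hat{\Phi}(X)$ of $\Phi(X)$ on $I$ with the asserted paths. It is adapted by the usual conditions, and hence progressive. As sets of full measure are dense in $[0,T]$, Fatou's lemma yields
\begin{equation}\label{eq:Fatou}
\sup_{t\in [0,T]}\|\hat{\Phi}_{t}(X)\|_{p} \leq N_{T}\big(\|\Phi_{\cdot}(X)\|_{p}\big).
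\end{equation}

Now $\hat{X}^{\xi} := \hat{\Phi}(X^{\xi})$ and $\hat{X}^{(n)} := \hat{\Phi}(X^{(n-1)})$ are weak modifications of $X^{\xi}$ and $X^{(n)}$. For all of them the right-hand side of~\eqref{eq:Fatou} is at most $N_{T}(\|X_{\cdot}^{\xi}\|_{p}) + N_{T}(r_{1})$, which proves the moment bounds and shows that $\hat{X}_{t}^{\xi}\in\mathcal{D}$ for all $t$. Finally, admissibility gives $\hat{X}_{t}^{\xi} = \Phi_{t}(X^{\xi}) = \Phi_{t}(\hat{X}^{\xi})$ a.s.~for every $t\in I$. So $\hat{X}^{\xi}$ is a regular solution.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:2}]
Let $k\in\{l,\lambda\}$, $T\in I\setminus\{0\}$ and $\varepsilon > 0$. Since $k\in\hat{\mathcal{K}}^{2}$, the reflected kernel $\check{k}(t,s) := k(T-s,T-t)$ belongs to the class $\mathcal{K}^{2}$ on $[0,T]$. Writing the iterates as multiple integrals shows that $\R_{\check{k}^{2},n}(t,s) = \R_{k^{2},n}(T-s,T-t)$. Hence, Lemma~\ref{le:decay} gives $C > 0$ with
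\begin{equation*}
\int_{s}^{T}\R_{k^{2},n}(r,s)\dd r \leq (C\varepsilon^{n})^{2}\quad\text{for all $n\in\N$ and a.e.~$s\in [0,T]$.}
\end{equation*}
If $p > 2$, then $k\in\mathcal{K}^{2}$ and the lemma applies to $k$ as well. After enlarging $C$, we thus have $k_{n,p}(T,\cdot)\leq (C\varepsilon^{n})^{p}$ a.e.~in either case, which proves the summability claim. By~\eqref{eq:powers}, Jensen's inequality and Tonelli's theorem,
\begin{equation}\label{eq:Jensen}
\int_{0}^{T}K_{k}^{n}u(t)^{p}\dd t \leq \int_{0}^{T}k_{n,p}(T,s)u(s)^{p}\dd s \leq (C\varepsilon^{n})^{p}\int_{0}^{T}u(s)^{p}\dd s.
\end{equation}
So~\eqref{eq:key} holds for $q = p$. The first three steps of the preceding proof use nothing about the kernels except~\eqref{eq:key} and $N_{T}(k_{0}) < \infty$. They yield existence, uniqueness and the pointwise estimate~\eqref{eq:error}. Taking $L^{p}([0,t])$-norms in the latter and applying the first inequality in~\eqref{eq:Jensen} gives~\eqref{eq:error 2}.
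\end{proof}

\begin{Remark}\label{re:Borel}
The Borel convention for Picard sequences in~\cite{Kal26} can be met by localisation. In Proposition~\ref{pr:freezing}, the function $H_{t,s} := \int_{0}^{s}|b_{t,r}| + |\sigma_{t,r}|_{2}^{2}\dd r$ is left-continuous in $s$ and $\mathcal{B}(I)\otimes\mathcal{F}_{s}$-measurable for fixed $s$, hence $\mathcal{B}(I)\otimes\mathcal{A}$-measurable. For each $n\in\N$ the proposition applies to $b\one_{\{H\leq n\}}$ and $\sigma\one_{\{H\leq n\}}$ with $J = I$, and the resulting process agrees at time $t$ with the right-hand side of~\eqref{eq:freezing} a.s.~on $\{H_{t,t}\leq n\}$, provided that $H_{t,t} < \infty$ a.s. The pointwise limit of these processes thus satisfies~\eqref{eq:freezing} on the Borel set $\{t\in I\,|\,H_{t,t} < \infty\text{ a.s.}\}$. If $\Phi$ is defined by means of this version, then~\eqref{eq:Picard} holds for $X^{(n+1)} := \Phi(X^{(n)})$ precisely on the Borel set of times at which its integrals exist.
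\end{Remark}

\end{document}
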